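# Gram determinants, linkage and decomposition numbers of the Okada algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hivert and Scott proved that the Okada algebra is cellular and left the Gram determinants of its cell modules as conjectures. We compute these determinants and refine the result to a Jantzen sum formula with nonnegative coefficients. This determines the set of composition factors of every cell module, and the blocks, over every field and for all parameters. Outside an explicit parameter set of codimension at least two, we also determine all decomposition numbers and the dimensions of all simple modules.

## 1. Introduction

Let $R$ be a commutative ring, and let $x_i,y_i\in R$ for $i\ge1$. The Okada algebra $A_N$ has generators $E_1,\dots,E_{N-1}$ and relations
$$E_i^2=x_iE_i,\qquad E_{i+1}E_iE_{i+1}=y_iE_{i+1},\qquad E_iE_j=E_jE_i\quad(|i-j|\ge2).$$
We put $A_{-1}=A_0=A_1=R$ and $y_0=0$.

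### Previous results

- Okada [O] proved that for generic parameters $A_N$ is semisimple of dimension $N!$, with the Young–Fibonacci lattice as Bratteli diagram. He constructed the simple modules using clone Schur functions.
- Hivert and Scott [HS1] showed that for all parameters $A_N$ has a cellular basis of $N!$ labelled arc diagrams. Their full account [HS2], from September 2026, also shows that the algebras form a coherent tower. In both papers the Gram determinants are conjectural.
- Harikrishnan [H] constructed a Gelfand model for generic parameters.

I know of no earlier determination of composition factors or blocks in the non-semisimple case, apart from results on the Temperley–Lieb and blob quotients.

### Notation

Words are in the letters $1,2$, and the rank $|w|$ is the sum of the letters. In the Young–Fibonacci lattice, $1w$ covers only $w$, while $2w$ covers $1w$ and the words $2u$ with $u\lessdot w$. Let $e(u,w)$ be the number of saturated chains from $u$ up to $w$, and put $f_w=e(\emptyset,w)$.

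For $|w|=N$, let $\Delta(w)$ be the cell module of $A_N$. It is free of rank $f_w$. Let $G_w$ be its Gram matrix in the half-diagram basis. Over a field, let $L(w)$ be the quotient of $\Delta(w)$ by the radical of its form.

Define polynomials $H_{m,n}$ for $0\le m\le n$ by
$$H_{0,0}=1,\quad H_{0,1}=x_1,\qquad H_{m,m}=x_m,\quad H_{m,m+1}=y_m\quad(m\ge1),$$
$$H_{m,n+1}=x_{n+1}H_{m,n}-y_nH_{m,n-1}\qquad(n>m).$$
Put $m(1^k)=0$ and $m(1^k2u)=|u|+1$, and set
$$H_w=H_{m(w),|w|},\qquad t_w=H_{1w}/H_w .$$
Okada's clone Schur functions are $s_{1^k}=H_{1^k}$ and $s_{1^k2u}=H_{1^k2u}\,s_u$. Thus $t_w=s_{1w}/s_w$.

A **move** at $w$ is a triple of words $\sigma=(p,u,v)$ with $w=p2u$ and $1\le|v|\le|u|+1$. Writing $v^-$ for $v$ with its first letter deleted, put
$$w_\sigma=p\,1^{|u|+2-|v|}\,v,\qquad H_\sigma=H_v,\qquad a_\sigma=e(v^-,u)-e(v,u).$$
We have $a_\sigma\ge0$, because $v^-<v$ in the lattice. The word $w_\sigma$ has the same rank as $w$ and is lexicographically smaller.

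### New results

**Theorem A (Gram determinants).** In $\mathbb Z[x,y]$,
$$\det G_w=\prod_{\sigma\text{ a move at }w}H_\sigma^{\,a_\sigma f_{w_\sigma}} .$$
For $w\ne\emptyset$ we also have $\det G_w=\prod_{u\lessdot w}\gamma(u,w)^{f_u}\det G_u$, where
$$\gamma(w,1w)=1,\qquad \gamma(1w,2w)=s_{1w}/s_w,\qquad \gamma(2u,2w)=y_{|w|}\,\gamma(u,w).$$

For example, $\det G_{22}=x_1^3y_2^2(x_1x_2-y_1)(x_3y_1-x_1y_2)$. Theorem A evaluates the determinants that are the subject of the conjectures in [HS1, HS2]. I have not matched its two formulas term by term with the formulation in [HS2].

**Theorem B (sum formula).** Let $R$ be a discrete valuation ring with valuation $\nu$ and residue field $k$. Suppose that $H_v\ne0$ in $R$ whenever $|v|\le N-1$. For $|w|=N$, the Jantzen filtration of $\Delta(w)$ over $k$ satisfies
$$\sum_{i\ge1}[\Delta(w)^i]=\sum_{\sigma\text{ a move at }w}a_\sigma\,\nu(H_\sigma)\,[\Delta(w_\sigma)].$$

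Now work over a field $k$. Call $w$ **admissible** if $(x_{|u|+1},y_{|u|})\ne(0,0)$ for every factorization $w=p2u$. Write $w\to w_\sigma$ if $a_\sigma>0$ and $H_\sigma=0$ in $k$.

**Theorem C (composition factors and blocks).** Let the field and the parameters be arbitrary.

1. The simple $A_N$-modules are the $L(w)$ with $w$ admissible of rank $N$.
2. For admissible $w'$, we have $[\Delta(w):L(w')]\ne0$ if and only if there is a directed path $w\to\cdots\to w'$, possibly of length zero.
3. The blocks of $A_N$ correspond to the connected components of this graph.

In particular, for $N\ge6$ the algebra of the Okada monoid (all $x_i=y_i=1$) has exactly one block over every field.

For the multiplicities we use the following condition.

> **(S)** For each $m\ge0$, at most one of $H_{m,m+1},\dots,H_{m,N-1}$ vanishes in $k$.

Zeros may occur for many values of $m$ at once. Condition (S) fails only in codimension at least two (§7), whereas the non-semisimple locus is a hypersurface.

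Let $\ell_w=[L(w)]$ in the Grothendieck group, so that $\ell_w=0$ for inadmissible $w$. Put $\delta(c)=1$ if $c=0$ and $\delta(c)=0$ otherwise, and let $\eta(w)=\delta(H_{1w})-\delta(H_w)$. Define linear operators recursively on the basis of nonzero $\ell_w$:
$$\mathbf 1\ell_w=\ell_{1w},\qquad \mathsf q\,\ell_w=\ell_{2w},\qquad \mathsf d\,\ell_\emptyset=0,\qquad \mathsf d\,\ell_{1w}=\ell_w,$$
$$\mathsf d\,\ell_{2w}=(1-\eta(w))\,\ell_{1w}+(1-\delta(y_{|w|}))\,\mathsf q\mathsf d\,\ell_w,$$
$$\mathsf k\,\ell_w=\eta(w)\,\ell_{1w}+\mathbf 1\mathsf k\mathsf d\,\ell_w+\delta(y_{|w|})\,\mathsf q\mathsf d\,\ell_w .$$

**Theorem D (decomposition numbers).** Assume (S). In ranks at most $N$, the operator $\mathsf d$ is restriction, and
$$[\Delta(\emptyset)]=\ell_\emptyset,\qquad[\Delta(1w)]=\mathbf 1[\Delta(w)],\qquad[\Delta(2w)]=(\mathsf q+\mathbf 1\mathsf k)[\Delta(w)].$$
In particular $\mathsf d^{|w|}\ell_w=(\dim L(w))\,\ell_\emptyset$.

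Under (S), the answer therefore depends only on which of the $x_i$ and $H_{m,n}$ vanish. In §7 we show that this can be false when (S) fails. For such parameters, which include the monoid for $N\ge6$, we determine which decomposition numbers are nonzero but not their values.

The framework of §2 is the Jones basic construction, as used for cellular algebras by Goodman and Graber [GG] and for generic Okada algebras in [H]. The recursion in §3 is modelled on Wenzl's [W]. Deducing composition factors from a positive sum formula follows the classical argument for Verma modules [KK]; for blocks, compare [LM].

## 2. A recursive description of the cell modules

Let $*$ be the anti-involution fixing each $E_i$. By [HS1, §3], the relations rewrite any product of generators as a monomial in the parameters times one of the elements
$$\prod_{i=1}^N E_{i-1}E_{i-2}\cdots E_{i-c_i}\qquad(0\le c_i<i),$$
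and over a field these elements form a basis, the diagram basis. They therefore form a basis over $\mathbb Z[x,y]$, and by base change over every $R$.

It follows that $A_{r+1}$ is a free right $A_r$-module on the elements $b_j=E_jE_{j+1}\cdots E_r$ for $1\le j\le r+1$, where $b_{r+1}=1$. It is a free left module on the $b_j^*$. For $r\ge1$ this gives
$$A_{r+1}=A_r\oplus A_rE_rA_r,\qquad A_r\otimes_{A_{r-1}}A_r\cong A_rE_rA_r. \tag{1}$$
Define an $A_r$-bimodule map $\epsilon_{r+1}:A_{r+1}\to A_r$ by
$$\epsilon_{r+1}(a+a'E_ra'')=x_{r+1}a+y_ra'a'',$$
and let $\epsilon_1$ be multiplication by $x_1$. These maps commute with $*$, and
$$E_{r+1}aE_{r+1}=\epsilon_{r+1}(a)E_{r+1}\qquad(a\in A_{r+1}). \tag{2}$$
In particular $A_{r+2}E_{r+1}=A_{r+1}E_{r+1}\cong A_{r+1}$.

### Functors

All modules are finitely generated over $R$. Write Ind, Coind and Res for one-step induction, coinduction and restriction. For an $A_r$-module $M$, define three further exact functors.

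- $\mathbf 1M$ is $M$ regarded as an $A_{r+1}$-module on which $E_r$ acts as zero.
- $\mathbf 2M$ is the $A_{r+2}$-module $A_{r+2}E_{r+1}\otimes_{A_r}M$. We identify it with $\operatorname{Ind}M=A_{r+1}\otimes_{A_r}M$, where $E_{r+1}(a\otimes\alpha)=1\otimes\epsilon_{r+1}(a)\alpha$.
- $\mathbf 2'M$ is the $A_{r+2}$-module $\operatorname{Hom}_{A_r}(E_{r+1}A_{r+2},M)$. We identify it with $\operatorname{Coind}M=\operatorname{Hom}_{A_r}(A_{r+1},M)$.

By (2), multiplication induces a natural $A_{r+2}$-linear map
$$\phi=\phi_M:\mathbf 2M\to\mathbf 2'M,\qquad \phi(a\otimes\alpha)(b)=\epsilon_{r+1}(ba)\alpha .$$
In coordinates, $\phi_M$ is the matrix $(\epsilon_{r+1}(b_i^*b_j))_{i,j}$ acting on $M^{r+1}$.

For $z\in\mathbf 2M$ and $\psi\in\mathbf 2'M$ we have $E_{r+1}z=1\otimes\phi(z)(1)$ and $E_{r+1}\psi=\phi(1\otimes\psi(1))$. So $E_{r+1}$ kills the kernel and the cokernel of $\phi$. Let $KM$ be the kernel, as an $A_{r+1}$-module, and let $QM$ be the image, as an $A_{r+2}$-module. Then $K$ is left exact, and there is an exact sequence
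$$0\to\mathbf 1KM\to\mathbf 2M\to QM\to0. \tag{3}$$

For $r\ge1$, (1) gives exact sequences of $A_{r+1}$-modules
$$0\to\mathbf 2\operatorname{Res}M\xrightarrow{\ \iota\ }\operatorname{Ind}M\xrightarrow{\ \pi\ }\mathbf 1M\to0, \tag{4}$$
$$0\to\mathbf 1M\to\operatorname{Coind}M\xrightarrow{\ \rho\ }\mathbf 2'\operatorname{Res}M\to0. \tag{5}$$
Here $\iota(a\otimes\alpha)=aE_r\otimes\alpha$ and $\rho(\psi)(c)=\psi(E_rc)$. The kernel of $\rho$ is identified with $\mathbf 1M$ by $\psi\mapsto\psi(1)$.

Each $z\in\operatorname{Ind}M$ is uniquely of the form $1\otimes\alpha+\iota\xi$, with $\alpha=\pi z$ and $\xi\in\operatorname{Ind}\operatorname{Res}M$. Let $\mu:\operatorname{Ind}\operatorname{Res}M\to M$ be the action map. For $c\in A_r$ put $\lambda_z(c)=c\alpha+\phi(\xi)(c)$. From the definitions and (2),
$$\phi(z)(1)=x_{r+1}\alpha+y_r\mu(\xi),\qquad \phi(z)(E_rc)=y_r\lambda_z(c),\qquad E_rcz=E_r\otimes\lambda_z(c). \tag{6}$$
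In particular $\rho\phi_M\iota=y_r\phi_{\operatorname{Res}M}$.

Put $T(M)=\{z:\lambda_z=0\}$. By (6), this is the largest submodule of $\operatorname{Ind}M$ killed by $E_r$. An element $z\in T(M)$ lies in $KM$ exactly when $\phi(z)(1)=0$.

### Cell modules

A symmetric contravariant form on $M$ induces one on $\mathbf 2M$:
$$\langle a\otimes\alpha,z\rangle=\langle\alpha,\phi(z)(a^*)\rangle .$$
Let $M^*$ denote the contravariant dual and $g_M:M\to M^*$ the map given by the form. Under the adjunction $(\mathbf 2M)^*\cong\mathbf 2'(M^*)$ we have
$$g_{\mathbf 2M}=\mathbf 2'(g_M)\circ\phi_M. \tag{7}$$

**Lemma 1.** The cell modules of [HS1], with their forms and bases, are given by
$$\Delta(\emptyset)=R,\qquad\Delta(1w)=\mathbf 1\Delta(w),\qquad\Delta(2w)=\mathbf 2\Delta(w).$$
The basis of $\Delta(2w)$ consists of the $b_j\otimes\alpha$, where $\alpha$ runs through the basis of $\Delta(w)$.

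*Proof.* Put $F_\emptyset=1$ and $\mathcal B_\emptyset=\{1\}$. For $|w|=r$ put
$$F_{1w}=F_w,\quad\mathcal B_{1w}=\mathcal B_w,\qquad F_{2w}=E_{r+1}F_w,\quad\mathcal B_{2w}=\{b_jb:1\le j\le r+1,\ b\in\mathcal B_w\}.$$
Consider the elements $C^w_{b,b'}=bF_wb'^*$ with $|w|=N$ and $b,b'\in\mathcal B_w$. By induction, those with $w=1u$ form a basis of $A_{N-1}$. Those with $w=2u$ form a basis of the complementary ideal
$$A_{N-1}E_{N-1}A_{N-1}=\bigoplus_{i,j}b_iA_{N-2}E_{N-1}b_j^* .$$
By (1) and (2), a cell chain of $A_{N-2}$ with cell modules $M$ induces a cell chain of this ideal with cell modules $\mathbf 2M$ and the induced forms. Hence the $C^w_{b,b'}$ form a cellular basis, with the cell modules and forms in the statement.

It remains to identify this basis and its indexing. Over $\mathbb Z[x,y]$, each $C^w_{b,b'}$ is a monomial times a diagram. Both families are bases, so the monomial is $1$.

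In the monoid, $F_wb^*bF_w=F_w$. This follows by induction from $\epsilon_{r+1}(b_j^*b_j)=x_jy_j\cdots y_r$. So $C^w_{b,b'}$ generates the same right ideal as $bF_w$, and the same two-sided ideal as the free element $F_w$. By [HS1, §5], right multiplication either preserves the left half of a diagram or strictly lowers its propagating label set, and symmetrically on the other side. Thus $C^w_{b,b'}$ has the propagating label set of $F_w$, and its two halves are the left halves of $bF_w$ and $b'F_w$. This is the indexing of [HS1]. ∎

By (4) and induction, $\operatorname{Res}\Delta(w)$ has a filtration with factors $\Delta(u)$, one for each $u\lessdot w$. The module $\Delta(w)$ is generated by the vector $\omega_w$, where $\omega_\emptyset=1$, $\omega_{1w}=\omega_w$ and $\omega_{2w}=1\otimes\omega_w$.

Over a field we use the following facts from [GL, §3]. The nonzero $L(w)$ are the distinct simple modules, and they are self-dual. The blocks are the classes of the equivalence relation generated by being composition factors of a common cell module.

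By (7) and naturality, $g_{\Delta(2w)}$ factors as
$$\mathbf 2\Delta(w)\twoheadrightarrow\mathbf 2L(w)\xrightarrow{\ \phi\ }\mathbf 2'L(w)\hookrightarrow\mathbf 2'(\Delta(w)^*).$$
Hence
$$L(1w)=\mathbf 1L(w),\qquad L(2w)=QL(w). \tag{8}$$

Call $m$ **live** if $m=0$ or $(x_m,y_{m-1})\ne(0,0)$. Let $m\ge1$, and let $V$ be a nonzero $A_{m-1}$-module. If $m$ is live, there is $c_m\in A_m$ with $\epsilon_m(c_m)=1$, and so $QV\ne0$. Otherwise $\epsilon_m=0$ and $QV=0$. Together with (8), this proves Theorem C(1).

## 3. Primitive vectors

Let $M$ be an $A_s$-module, and let $0\le m<r\le s$. Define $P^m_rM$ to be the set of $\alpha\in M$ such that
$$E_j\alpha=0\quad(m<j<r),\qquad E_ma\alpha=\epsilon_m(a)\alpha\quad(a\in A_m).$$
The second condition is omitted when $m=0$. Also put $P^m_mM=M$.

Each $P^m_rM$ is an $A_{m-1}$-module, functorial in $M$. For $r>m$ and $\alpha\in P^m_rM$, the space $A_m\alpha$ is an $A_r$-submodule killed by $E_{m+1},\dots,E_{r-1}$, because these generators commute with $A_m$. Note that $\omega_w\in P^{m(w)}_{|w|}\Delta(w)$.

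Fix $m$. Put $\tau_m=E_m$ if $m\ge1$, and $\tau_m=1$ if $m=0$. For $r>m$ put $\tau_r=H_{m,r}-\tau_{r-1}E_r$. Define
$$\theta_r:P^m_rM\to A_{r+1}\otimes_{A_r}M,\qquad\theta_r\alpha=\tau_r\otimes\alpha .$$
This map is natural and $A_{m-1}$-linear. For $r>m$ it satisfies
$$\theta_r\alpha=H_{m,r}(1\otimes\alpha)-\iota\theta_{r-1}\alpha. \tag{9}$$

**Lemma 2.**

(a) If $m\le r<s$ and $\alpha\in P^m_{r+1}M$, then $\mu\theta_r\alpha=H_{m,r}\alpha$, and $\phi(\theta_r\alpha)(b)=H_{m,r+1}b\alpha$ for all $b\in A_{r+1}$.

(b) If $r>m$ and $\alpha\in P^m_rM$, then $\theta_r\alpha\in T(M|_{A_r})$ and $\phi(\theta_r\alpha)(1)=H_{m,r+1}\alpha$.

(c) The image of $\theta_r$ lies in $P^m_{r+1}(A_{r+1}\otimes_{A_r}M)$.

*Proof.* Part (a) is immediate for $r=m=0$. For $r=m\ge1$ we have $E_m\alpha=x_m\alpha$, and we must show that $\epsilon_{m+1}(bE_m)\alpha=y_mb\alpha$. This is clear for $b\in A_m$. For $b=b'E_mb''$ with $b',b''\in A_m$, both sides equal $y_mb'\epsilon_m(b'')\alpha$.

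Let $r>m$, and assume (a) for $r-1$. For $z=\theta_r\alpha$, formulas (6) and (9) give
$$\lambda_z(c)=H_{m,r}c\alpha-H_{m,r}c\alpha=0,\qquad\phi(z)(1)=(x_{r+1}H_{m,r}-y_rH_{m,r-1})\alpha .$$
This is (b).

Suppose moreover that $\alpha\in P^m_{r+1}M$. Then $E_rA_r\alpha=0$, so $\tau_r\alpha=H_{m,r}\alpha$. The left $A_r$-linear maps $\phi(z)$ and $b\mapsto H_{m,r+1}b\alpha$ agree at $1$ and vanish on $E_rA_r$. This proves (a) for $r$.

Part (c) holds for $r=m$ by (2). For $r>m$, both terms of (9) lie in $P^m_r$ by induction, and $E_r$ kills their difference by (b). ∎

## 4. Proofs of Theorems A and B

**Lemma 3.** Work over a field in which $H_v\ne0$ for $|v|\le N-1$. Let $M=\Delta(w)$ with $r=|w|\le N-2$. Then $\phi_M$ is bijective. If $r\ge1$, then $\phi_{\operatorname{Res}M}$ and $\pi|_{T(M)}$ are bijective, and
$$\phi(z)(1)=t_w\,\pi(z)\qquad(z\in T(M)).$$

*Proof.* For $r=0$, $\phi_M$ is multiplication by $x_1=H_1$. Let $r\ge1$. By induction and the cell filtration of $\operatorname{Res}M$, the map $\phi_{\operatorname{Res}M}$ is bijective. So the equation $\lambda_z=0$ has a unique solution $\xi$ for each $\alpha$. That is, $\pi|_{T(M)}$ is bijective.

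The rule $\pi(z)\mapsto\phi(z)(1)$, for $z\in T(M)$, is an $A_r$-endomorphism of $M$. Taking $z=\theta_r\omega_w$ in Lemma 2(b) shows that it multiplies the generator $\omega_w$ by $t_w$. It is therefore the nonzero scalar $t_w$. Finally $y_r=H_{r,r+1}\ne0$, so $\ker\phi_M\subseteq T(M)$ by (6). Hence $\ker\phi_M=0$. ∎

### Proof of Theorem B

A finite-length module over the $R$-algebra $A_r$ has a class in the Grothendieck group over $k$. For an $R$-free module $X$, write $[X]$ for the class of $X\otimes_Rk$. Put
$$J(w)=[\operatorname{coker}g_{\Delta(w)}],\qquad\chi(M)=[\operatorname{coker}\phi_M],\qquad\chi(w)=\chi(\Delta(w)).$$
Here $\operatorname{coker}\phi_M$ is regarded as an $A_{r+1}$-module when $M$ is an $A_r$-module. By Lemma 3 and (7), the maps used below are injective with cokernels of finite length.

By definition, $\Delta(w)^i$ is the image over $k$ of the set of vectors all of whose pairings have valuation at least $i$. The standard identity $J(w)=\sum_{i\ge1}[\Delta(w)^i]$ holds; see [J, II.8.18].

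Duality fixes every simple module, so $\mathbf 2'$ and $\mathbf 2$ agree on Grothendieck groups. Thus (7) gives
$$J(\emptyset)=0,\qquad J(1w)=\mathbf 1J(w),\qquad J(2w)=\mathbf 2J(w)+\mathbf 1\chi(w). \tag{10}$$

We now compute $\chi(w)$. Let $M=\Delta(w)$ with $r=|w|\ge1$. Put $T=T(M)=\ker\rho\phi$ and $Y=\pi(T)$. By Lemma 3, $Y$ has full rank in $\mathbf 1M$, and $\phi(T)=t_wY$ inside $\ker\rho=\mathbf 1M$. Sequences (5) and (4) therefore give exact sequences
$$0\to\mathbf 1M/t_wY\to\operatorname{coker}\phi\to\operatorname{coker}\rho\phi\to0,$$
$$0\to\mathbf 1M/Y\to\operatorname{coker}\rho\phi\iota\to\operatorname{coker}\rho\phi\to0.$$
In the second we used $\operatorname{Ind}M/(T+\operatorname{im}\iota)\cong\mathbf 1M/Y$.

We have
$$[\mathbf 1M/t_wY]-[\mathbf 1M/Y]=\nu(t_w)[\mathbf 1M].$$
For $\nu(t_w)\ge0$ this follows from the chain $t_wY\subseteq t_wM\subseteq M$. Otherwise exchange the roles of $Y$ and $t_wY$.

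Next, $\rho\phi\iota=y_r\phi_{\operatorname{Res}M}$. By the snake lemma, $\chi$ is additive along the cell filtration of $\operatorname{Res}M$. Write $\nu_v=\nu(H_v)$, and note that $y_r=H_{2u}$ for $u\lessdot w$. Combining these facts gives
$$\chi(w)=(\nu_{1w}-\nu_w)[\Delta(1w)]+\sum_{u\lessdot w}\Big(\nu_{2u}[\Delta(2u)]+\mathbf 1\chi(u)\Big). \tag{11}$$
This also holds for $w=\emptyset$, where $\nu_\emptyset=0$. Iterating (11),
$$\chi(w)=\sum_{|u|\le r}e(u,w)(\nu_{1u}-\nu_u)[\Delta(1^{r+1-|u|}u)]+\sum_{|u|<r}e(u,w)\,\nu_{2u}[\Delta(1^{r-1-|u|}2u)].$$
Collecting the coefficient of each $\nu_v$, we obtain
$$\chi(w)=\sum_{1\le|v|\le r+1}\big(e(v^-,w)-e(v,w)\big)\,\nu_v\,[\Delta(1^{r+1-|v|}v)].$$
Substituting into (10) produces one such sum for each letter $2$ of the word. This is Theorem B. ∎

### Proof of Theorem A

Work over $\mathbb Q(x,y)$. Let $M=\Delta(w)$ with $r=|w|$, and let $d_w$ be the determinant of $\phi_M$ acting on $M^{r+1}$. By (7),
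$$\det G_{1w}=\det G_w,\qquad\det G_{2w}=(\det G_w)^{r+1}d_w .$$
For $r\ge1$, the upper left $r\times r$ block of $\phi_M$ is $y_r\phi_{\operatorname{Res}M}$. By Lemma 3, its Schur complement is the scalar $t_w$. The cell filtration of $\operatorname{Res}M$ makes $\phi_{\operatorname{Res}M}$ block triangular. Therefore
$$d_\emptyset=x_1,\qquad d_w=t_w^{f_w}\prod_{u\lessdot w}y_r^{\,rf_u}d_u .$$
These are the recursions (10) and (11), written multiplicatively, with every class replaced by its dimension. We solved those recursions treating the $\nu_v$ as formal symbols, so the first formula follows.

For the second formula, we claim that the cell filtration of $\operatorname{Res}\Delta(w)$ splits orthogonally, and that the form induced on the factor $\Delta(u)$ is $\gamma(u,w)$ times its cell form. This is clear for words beginning with $1$, and for the word $2$.

For $2w$ with $r=|w|\ge1$, formula (6) and Lemma 3 give an orthogonal decomposition
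$$\operatorname{Res}\Delta(2w)=\iota(\mathbf 2\operatorname{Res}M)\oplus T(M).$$
The map $\iota$ multiplies the form by $y_r$. On $T(M)$ the form is $t_w\langle\pi z,\pi z'\rangle$. Since $\mathbf 2$ preserves orthogonal sums, the claim follows by induction.

The filtration is defined over $\mathbb Z[x,y]$, where changes of basis have determinant $\pm1$ and so preserve Gram determinants. Taking determinants proves the second formula. ∎

## 5. Proof of Theorem C

Part (1) was proved in §2. Each $H_v$ is a nonzero polynomial over $k$, and each element of $k$ has infinitely many lifts to $R=k[[\varpi]]$. We can therefore lift the parameters so that Theorem B applies. Then $\nu(H_v)>0$ exactly when $H_v=0$ in $k$.

The simple modules occurring on the left of the sum formula are exactly the composition factors of $\Delta(w)^1$, which is the radical of the form. All coefficients on the right are nonnegative, so nothing cancels. Writing CF for the set of composition factors, we get
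$$\operatorname{CF}\Delta(w)=\operatorname{CF}L(w)\ \cup\bigcup_{w\to w'}\operatorname{CF}\Delta(w').$$
Induction in lexicographic order proves (2).

If $w\to w'$, then the nonempty set $\operatorname{CF}\Delta(w')$ is contained in $\operatorname{CF}\Delta(w)$. So each component of the graph lies in one block. Conversely, by (2), all composition factors of $\Delta(w)$ are labelled by words in the component of $w$. This proves (3).

For the monoid, the sequence $H_{m,m},H_{m,m+1},\dots$ is $1,1,0,-1,-1,0,\dots$. Thus, over every field, $H_{m,n}=0$ exactly when $n-m\equiv2\pmod3$.

A move with $v=11$ has $a_\sigma=1$ when $u=1$. It has $a_\sigma=e(2,u)>0$ when $u$ contains a $2$. Applying such a move at the first $2$ of a word shows that every word with at least two $2$'s has an arrow to $1^N$.

The remaining words other than $1^N$ are $1^i21^j$ with $i+j=N-2$. If $N\ge6$, then $j\ge3$ or $i\ge2$. In these two cases we have, respectively,
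$$1^i21^{j-3}21\to1^i21^j\quad(u=1,\ v=11),$$
$$1^{i-2}221^j\to1^i21^j\quad(u=21^j,\ v=121^j).$$
So the graph is connected. ∎

## 6. Proof of Theorem D

We work over $k$ and assume (S). The main step is to prove that the left exact functor $K$ is exact. Primitive vectors give an additive lower bound for $[KM]$, and we show that this bound is attained on simple modules. Inequalities between classes are coefficientwise in the basis of simple modules.

For $m\ge1$ and an $A_{m-1}$-module $V$, let $Z^mV$ be $QV$, regarded as a module over whichever $A_s$ ($s>m$) is under discussion, with $E_j$ acting as zero for $j>m$. For a vector space $V$, let $Z^0V$ be $V$ with every $E_j$ acting as zero.

**Lemma 4.** Let $X$ be an $A_s$-module with $s\ge1$. Let $V_m\subseteq P^m_sX$ be $A_{m-1}$-submodules, for $0\le m<s$. Then
$$[X]\ge\sum_m[Z^mV_m].$$
If $X=L(w)$ is simple, then $[Z^mP^m_sX]$ equals $[X]$ for $m=m(w)$, and equals $0$ for all other $m<s$.

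*Proof.* Put $X_m=\sum_{j\le m}A_jV_j$. This is a submodule killed by all $E_j$ with $j>m$, and $X_0=Z^0V_0$.

For $m\ge1$, the rule $h(a\otimes\alpha)=a\alpha$ defines an $A_{m+1}$-linear map $h:\mathbf 2V_m\to X_m$. It induces a surjection onto $X_m/X_{m-1}$. If $h(z)\in X_{m-1}$, then
$$\phi(z)(b)=E_mb\,h(z)=0\qquad(b\in A_m).$$
So $Z^mV_m$ is a quotient of $X_m/X_{m-1}$, which proves the inequality.

For $X=L(w)$, the index $m(w)$ is live, and the image of $\omega_w$ is a nonzero element of $P^{m(w)}_sX$. So $Z^{m(w)}P^{m(w)}_sX\ne0$. Since $X$ has length one, the inequality gives the last assertion. ∎

Call $(m,n)$ a **wall** if $m$ is live, $m<n\le N-1$, and $H_{m,n}=0$. By (S), distinct walls have distinct $m$. For a wall $(m,n)$ and an $A_r$-module $M$, put
$$W^m_rM=\begin{cases}0&r<n-1,\\ P^m_{n-1}M&r=n-1,\\ \ker\big(\mu\theta_{n-1}:P^m_{n-1}M\to P^m_nM\big)&r\ge n.\end{cases}$$
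The map in the last line takes values in $P^m_nM$ by Lemma 2(c).

**Lemma 5.** The map $\mu\theta_{n-1}$ in this definition is surjective, and the functor $W^m_r$ is exact. For $n-1\le r\le N-2$ there is an $A_{m-1}$-linear injection $W^m_rM\to P^m_{r+1}KM$.

*Proof.* The functor $P^m_m$ is exact. If $m=0$, then $P^0_1M=M$ and $\mu\theta_0$ is the identity. If $m\ge1$, then $P^m_{m+1}M=E_mM=E_mc_mM$, and $E_mc_m$ is idempotent. In both cases $P^m_{m+1}$ is exact, and $\mu\theta_m$ maps onto $P^m_{m+1}M$.

For $m<j<n$ we have $H_{m,j}\ne0$ by (S). By Lemma 2(a) and (c), the map $H_{m,j}^{-1}\mu\theta_j$ is a natural projection of $P^m_j$ onto $P^m_{j+1}$. Hence $P^m_j$ is exact for all $j\le n$, and $\mu\theta_{n-1}$ is surjective. It follows that $W^m_r$ is exact.

We construct the injections by induction on $r$.

*Case $r=n-1$.* Use $\theta_r$. If $r>m$, its image lies in $KM$ by Lemma 2(b), and it is injective because $\pi\theta_r=H_{m,r}\ne0$. If $r=m$, then $H_{m,m+1}=0$ means that $\epsilon_{m+1}$ vanishes on $A_{m+1}\tau_m$, so the image again lies in $KM$. In this case $\theta_m$ is injective because $\tau_m$ is one of the $b_j$. In both cases the image lies in $P^m_{r+1}$ by Lemma 2(c).

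*Case $r=n$.* For $\alpha\in W^m_nM$, the vector $\xi=\theta_{n-1}\alpha$ satisfies $\phi(\xi)=0$ and $\mu\xi=0$. By (6), $\iota\xi\in T(M)\cap KM$. This vector lies in $P^m_r$ and is killed by $E_r$, so it lies in $P^m_{r+1}$. Use the injection $\iota\theta_{n-1}$.

*Case $r>n$.* It suffices to embed $P^m_rK\operatorname{Res}M$ in $P^m_{r+1}KM$. Send $\xi$ to
$$z=H_{m,r+1}\,\iota\xi-y_r\,\theta_r(\mu\xi).$$
By (6) and Lemma 2, both terms lie in $T(M)$ and in $P^m_{r+1}$. Moreover
$$\phi(z)(1)=H_{m,r+1}y_r\mu\xi-y_rH_{m,r+1}\mu\xi=0,$$
so $z\in KM$. By (S), both $H_{m,r}$ and $H_{m,r+1}$ are nonzero. If $z=0$, applying $\pi$ gives $y_r\mu\xi=0$. Then $\iota\xi=0$, and so $\xi=0$. ∎

**Lemma 6.** Let $L=L(w)$ be simple, with $1\le r=|w|\le N-2$. Then
$$[KL]=\eta(w)[\mathbf 1L]+[\mathbf 1K\operatorname{Res}L]+\delta(y_r)[Q\operatorname{Res}L].$$

*Proof.* Put $m=m(w)$. By (S), $H_w=H_{m,r}$ and $H_{1w}=H_{m,r+1}$ do not both vanish.

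Suppose first that $y_r=0$. Then $H_{m,r+1}=x_{r+1}H_{m,r}$, so $H_{m,r}\ne0$ and $\eta(w)=\delta(x_{r+1})$. By (6), $KL=\ker(x_{r+1}\pi)$. The formula follows from (4) and (3).

Now suppose that $y_r\ne0$. Then $KL\subseteq T=T(L)$. Consider the $A_r$-linear map
$$T\to L\oplus L,\qquad 1\otimes\alpha+\iota\xi\mapsto(\alpha,\mu\xi).$$
Let $T_0$ be its kernel and $\Gamma$ its image.

Take $z=1\otimes\alpha+\iota\xi$ and $z'=1\otimes\alpha'+\iota\xi'$ in $T$. For the symmetric form on $\mathbf 2\operatorname{Res}L$, the equation $\lambda_{z'}=0$ gives $\langle\xi,\xi'\rangle=-\langle\mu\xi,\alpha'\rangle$. Exchanging $z$ and $z'$ yields
$$\langle\mu\xi,\alpha'\rangle=\langle\alpha,\mu\xi'\rangle .$$
So $\Gamma$ is totally isotropic for a nondegenerate alternating form on $L\oplus L$. Hence $\dim\Gamma\le\dim L$.

By (9) and Lemma 2, $\Gamma$ contains $(H_{m,r}\beta,-H_{m,r-1}\beta)$ when $\beta$ is the image of $\omega_w$. As this vector generates $L$, the same holds for all $\beta\in L$. The two scalars do not both vanish, since otherwise $H_{m,r}=H_{m,r+1}=0$. By the dimension bound, these pairs make up all of $\Gamma$.

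Thus $T/T_0\cong\mathbf 1L$. On this quotient, $\pi$ is multiplication by $H_{m,r}$, and $z\mapsto\phi(z)(1)$ is multiplication by $H_{m,r+1}$. The kernels of these two maps on $T$ are $\iota(\mathbf 1K\operatorname{Res}L)$ and $KL$, respectively. Therefore
$$[\mathbf 1K\operatorname{Res}L]=[T_0]+\delta(H_w)[\mathbf 1L],\qquad[KL]=[T_0]+\delta(H_{1w})[\mathbf 1L].$$
Subtracting proves the lemma. ∎

**Proposition 7.** For $r\le N-2$, the functors $K$ and $Q$ are exact on $A_r$-modules, and
$$[KM]=\Phi_r(M):=\sum_{\substack{(m,n)\text{ a wall}\\ n\le r+1}}[Z^mW^m_rM].$$

*Proof.* For $r=0$ the map $\phi$ is multiplication by $x_1$, and the claim is clear. Let $r\ge1$, and assume the result for smaller $r$.

In $\Phi_r$, the functor $Q$ is applied only to $A_{m-1}$-modules with $m\le r$. So $\Phi_r$ is additive on short exact sequences, by induction and Lemma 5. Lemmas 4 and 5, applied with $X=KM$, give
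$$\Phi_r(M)\le[KM]. \tag{12}$$

Let $L=L(w)$ be simple of rank $r$. The definition of $W^m_r$, the surjectivity in Lemma 5 and the inductive exactness of $Q$ give
$$\Phi_r(L)-\mathbf 1\Phi_{r-1}(\operatorname{Res}L)=\sum_{(m,r+1)\text{ a wall}}[Z^mP^m_rL]-\sum_{(m,r)\text{ a wall}}[Z^mP^m_rL].$$
Since $m(w)$ is live, Lemma 4 shows that the terms with $m<r$ sum to $\eta(w)[\mathbf 1L]$.

A term with $m=r$ occurs exactly when $y_r=0$ and $r$ is live. It then equals $[Q\operatorname{Res}L]$. If $r$ is not live, $Q\operatorname{Res}L=0$ anyway. The right side is therefore
$$\eta(w)[\mathbf 1L]+\delta(y_r)[Q\operatorname{Res}L].$$
By induction and Lemma 6, $\Phi_r(L)=[KL]$.

Now let $M$ have composition factors $L_1,\dots,L_c$. Left exactness of $K$ gives
$$[KM]\le\sum_i[KL_i]=\sum_i\Phi_r(L_i)=\Phi_r(M).$$
Together with (12), this proves equality. So $K$ is left exact and additive on dimensions, and hence exact. By (3), $Q$ is exact too. ∎

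*Proof of Theorem D.* By Proposition 7, $K$ and $Q$ induce linear maps on Grothendieck groups. By (8), $Q$ induces $\mathsf q$. Write $\mathsf d'$ and $\mathsf k'$ for the maps induced by Res and $K$, with $\mathsf d'\ell_\emptyset=0$.

Lemma 6 says that $\mathsf k'$ satisfies the recursion for $\mathsf k$, with $\mathsf d'$ in place of $\mathsf d$; the case $w=\emptyset$ is immediate. By (3),
$$\mathbf 2=\mathsf q+\mathbf 1\mathsf k'. \tag{13}$$
Clearly $\mathsf d'\ell_{1w}=\ell_w$. By (3), (4), (13) and Lemma 6,
$$\mathsf d'\ell_{2w}=\ell_{1w}+\mathbf 2\mathsf d'\ell_w-\mathsf k'\ell_w=(1-\eta(w))\ell_{1w}+(1-\delta(y_{|w|}))\,\mathsf q\mathsf d'\ell_w .$$
Induction on rank gives $\mathsf d'=\mathsf d$ and $\mathsf k'=\mathsf k$. The formulas for $[\Delta(w)]$ now follow from Lemma 1 and (13). ∎

## 7. The scope of condition (S)

**Codimension.** Over any field, the polynomials $H_{m,n}$ with $n>m$ are irreducible. This is clear for $n=m+1$. Inductively, $H_{m,n+1}$ is linear in $x_{n+1}$ with coprime coefficients $H_{m,n}$ and $-y_nH_{m,n-1}$.

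For $m<n<n'$, the variable $x_{n'}$ occurs in $H_{m,n'}$ but not in $H_{m,n}$. So these two polynomials are coprime. Hence (S) fails only on a closed set of codimension at least two.

**Constant parameters.** Let $x_i=q+q^{-1}$ and $y_i=1$, where $q\in k^\times$ is not a root of unity. In terms of quantum integers, $H_{0,n}=[n+1]_q$, and $H_{m,n}=[m+2-n]_q$ for $m\ge1$. Thus (S) holds for every $N$, although $A_N$ is not semisimple for $N\ge4$.

Here $\eta(2u)=1$ and $\eta(12u)=-1$ for every $u$, and $\eta$ vanishes on all other words. For example, Theorem D gives
$$[\Delta(222)]=\ell_{222}+\ell_{2112}+\ell_{1122}+\ell_{11121}+\ell_{11112},$$
with dimensions $15=5+5+2+2+1$.

**Condition (S) cannot be dropped.** Let $N=5$, $x_i=0$ and $y_i=1$. Every $H_{m,n}$ lies in $\{0,\pm1\}$, so the vanishing pattern is the same over all fields. The only violation of (S) is $H_{0,1}=H_{0,3}=0$.

On the two-dimensional module $M=L(21)=\Delta(21)$ we have $E_1^2=E_2^2=0$ and $E_1E_2+E_2E_1=1$, and $E_1$ has rank one. Moreover
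$$\phi_M=\begin{pmatrix}0&1&E_1&E_2E_1\\1&0&1&E_2\\E_1&1&0&1\\E_1E_2&E_2&1&0\end{pmatrix}.$$
The Schur complement of the upper left $2\times2$ block is $\operatorname{diag}(-2E_1,0)$. By (8), $\dim L(221)$ is $4$ in characteristic $2$ and $5$ otherwise.

So no rule depending only on the vanishing pattern can give the decomposition numbers for all parameters. By Theorem C, the vanishing pattern does always determine which of them are nonzero.

## References

[GG] F. M. Goodman and J. Graber, *Cellularity and the Jones basic construction*, Adv. in Appl. Math. 46 (2011), 312–362.

[GL] J. J. Graham and G. I. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996), 1–34.

[H] Harikrishnan T R, *A Gelfand model for the Okada algebra*, arXiv:2609.21607.

[HS1] F. Hivert and J. Scott, *Diagram model for the Okada algebra and monoid*, Sém. Lothar. Combin. 91B (2024), Art. 25; arXiv:2404.16733.

[HS2] F. Hivert and J. Scott, *Diagrammatic Okada monoid and cellularity of the Okada algebra*, arXiv:2609.01440.

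[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[KK] V. G. Kac and D. A. Kazhdan, *Structure of representations with highest weight of infinite-dimensional Lie algebras*, Adv. Math. 34 (1979), 97–108.

[LM] S. Lyle and A. Mathas, *Blocks of cyclotomic Hecke algebras*, Adv. Math. 216 (2007), 854–878.

[O] S. Okada, *Algebras associated to the Young–Fibonacci lattice*, Trans. Amer. Math. Soc. 346 (1994), 549–568.

[W] H. Wenzl, *On sequences of projections*, C. R. Math. Rep. Acad. Sci. Canada 9 (1987), 5–9.
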